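\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\sign}{\mathrm{sign}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Approximability of\\ Presidential Type Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A presidential type predicate is a weighted vote $P(x)=\sign(ax_1+x_2+\cdots+x_k)$ in which ties cannot occur. It is approximable if some polynomial time algorithm beats a random assignment on nearly satisfiable instances of $\CSP(P)$. Huang and Potechin proved that for every $\delta_0>0$ and all sufficiently large $k$, this holds whenever $\delta_0k<a\le k-2$.

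We give a short, elementary proof of their theorem, which also covers the wider range $k^{8/9}\le a\le k-2$. We multiply the linear rounding scheme by a product of nonnegative factors indexed by a random matching of the variables. Nonnegativity lets us bound the result pointwise, so no Fourier coefficient of $P$ of degree greater than one has to be estimated.
\end{abstract}

\section{Introduction}

An instance of a constraint satisfaction problem (CSP) is a list of local constraints, and the task is to satisfy as large a fraction of them as we can. The most naive algorithm assigns the variables at random. It is natural to ask for which kinds of constraints an efficient algorithm can do noticeably better, given the promise that nearly all of the constraints can be satisfied.

The answer depends on the constraints. For MAX CUT, the algorithm of Goemans and Williamson~\cite{GW} does much better than random, while for 3-XOR, H{\aa}stad~\cite{Has} showed that any constant improvement is NP-hard. Huang and Potechin~\cite{HP} studied weighted votes with a single heavy voter and showed that almost all of them fall on the algorithmic side. The purpose of this paper is to give a simpler proof of their result.

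\subsection{Definitions}

\begin{definition}
Let $1\le a\le k-2$ be an integer such that $a+k-1$ is odd. The \emph{presidential type predicate} of arity $k$ and weight $a$ is the function $P:\{-1,1\}^k\to\{-1,1\}$ given by
\[
P(x)=\sign\big(ax_1+S(x)\big),\qquad\text{where } S(x)=x_2+\cdots+x_k .
\]
We call $x_1$ the \emph{president} and the other variables the \emph{citizens}, and we write $\delta=a/k$.
\end{definition}

By the parity condition, $ax_1+S(x)$ is never zero. Thus $P$ is \emph{odd}, meaning that $P(-x)=-P(x)$, and a random assignment satisfies it with probability $1/2$.

\begin{definition}
An instance of $\CSP(P)$ is a list of constraints on variables $x_1,\ldots,x_n\in\{-1,1\}$. Each constraint has the form $P(\pm x_{i_1},\ldots,\pm x_{i_k})=1$ with distinct $i_1,\ldots,i_k$. An odd predicate $P$ is \emph{approximable} if there are $\epsilon>0$ and a randomized polynomial time algorithm with the following guarantee: whenever some assignment satisfies at least a $1-\epsilon$ fraction of the constraints, the algorithm satisfies at least a $1/2+\epsilon$ fraction in expectation.
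\end{definition}

The predicate is fixed in this definition, so both $\epsilon$ and the algorithm may depend on $k$ and $a$.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
There is an absolute constant $k_1$ such that every presidential type predicate of arity $k\ge k_1$ and weight $a\ge k^{8/9}$ is approximable.
\end{theorem}

Taking $k_0\ge\max(k_1,\delta_0^{-9})$, we recover the main theorem of~\cite{HP}.

\begin{corollary}[Huang and Potechin]
For every $\delta_0>0$ there is a $k_0$ such that $\sign\big(\delta kx_1+\sum_{i=2}^kx_i\big)$ is approximable whenever $k\ge k_0$, $\delta\in(\delta_0,1-2/k]$, and $\delta k+k-1$ is an odd integer.
\end{corollary}

Apart from the solvability of semidefinite programs, the only outside results we use are Hoeffding's inequality and Wick's formula for Gaussian moments. We have not tried to optimize the exponent $8/9$.

\subsection{Relationship to Prior Work}

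Raghavendra~\cite{Rag} showed that a predicate is either approximable by rounding a standard semidefinite program (SDP) or unique games hard to approximate. Khot, Tulsiani and Worah~\cite{KTW} gave a criterion in terms of the first two moments of distributions on satisfying assignments. Neither result readily decides the status of a given predicate, and Potechin~\cite{Pot} showed that some balanced linear threshold functions are unique games hard to approximate.

The following presidential type predicates were known to be approximable.
\begin{enumerate}
\item Those which are close to majority, by the work of Hast~\cite{Hast} (see also~\cite{CHIS}). Chou, Golovnev, Shahrasbi, Sudan and Velusamy~\cite{CGSSV} showed that even sketching algorithms beat a random assignment when $k\ge7a^3$.
\item The monarchy predicate $a=k-2$, by Austrin, Benabbas and Magen~\cite{ABM}.
\item The almost monarchy predicate $a=k-4$ for large $k$, by Potechin~\cite{Pot}.
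\item All those with $a>\delta_0k$ for large $k$, by Huang and Potechin~\cite{HP}.
\end{enumerate}

The proof in~\cite{HP} is the closest to ours, and we know of no earlier simplification of it. From~\cite{Pot,HP} we take the family of rounding schemes in Section~\ref{sec:schemes}, the goal of making the payoff proportional to the average margin of the vote, and the observation that a small margin forces the citizens to be correlated. We differ in how the scheme is chosen and analyzed.
\begin{enumerate}
\item Huang and Potechin use a scheme whose degree is bounded in terms of $\delta_0$, and they evaluate it one degree at a time. This takes two-term asymptotics for the higher Fourier coefficients of $P$, two-term expansions of sums over matchings, and a polynomial designed to cancel the secondary terms.
\item We use a scheme of degree about $\sqrt k$, given by a single product formula, and we bound all of its degrees at once. The error is so small that nothing has to cancel, and none of these three ingredients is needed. The larger degree is harmless for approximability because $k$ is fixed.
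\end{enumerate}
Our product is a Riesz product, a classical device in harmonic analysis. Its role is comparable to that of the factor $(1-x)^3$ in the rounding polynomials of~\cite{Pot,HP}.

\section{Tools for Analyzing Odd Predicates}

\subsection{Fourier Analysis}

Throughout, $z$ denotes a uniformly random point of $\{-1,1\}^k$. For real functions $f,g$ on the cube, we write $\langle f,g\rangle=\E_z[f(z)g(z)]$ and $\hat f_I=\langle f,\prod_{i\in I}z_i\rangle$, so that $\langle f,g\rangle=\sum_I\hat f_I\hat g_I$. We abbreviate $\hat f_{\{i\}}$ to $\hat f_i$.

For a presidential type predicate, $\hat P_2=\cdots=\hat P_k$. Let $\A$ be the event $P(z)\ne z_1$ that the president is overruled, and set
\[
p=\Pr[\A],\qquad \kappa=\hat P_1-a\hat P_2 .
\]
The next lemma is all that we need to know about the Fourier coefficients of $P$.

\begin{lemma}\label{lem:fourier}
We have $\hat P_2\ge2p\delta>0$ and $|\kappa|\le1$.
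\end{lemma}

\begin{proof}
The event $\A$ occurs exactly when $|S|>a$ and $z_1\neq\sign(S)$. In particular $p>0$, since $a<k-1$. The function $P-z_1$ equals $2\,\sign(S)$ on $\A$ and vanishes elsewhere. As $z_1$ is independent of $S$,
\[
(k-1)\hat P_2=\langle P-z_1,S\rangle=2\,\E\big[|S|\mathbf 1_{\A}\big]=\E\big[|S|\mathbf 1_{|S|>a}\big].
\]
This quantity is at least $2pa$ and at most $\E[S^2]/a=(k-1)/a$. Hence $\hat P_2\ge2p\delta$ and $a\hat P_2\in[0,1]$. Also $\hat P_1=\Pr[|S|<a]\in[0,1]$, so $|\kappa|\le1$.
\end{proof}

\subsection{The SDP and Its Rounding Schemes}\label{sec:schemes}

For each constraint, the standard SDP supplies the first two moments of a distribution on assignments to that constraint. On a nearly satisfiable instance, most of these moment vectors are close to the following polytope.

\begin{definition}
The \emph{KTW polytope} of $P$ consists of the vectors $b$ of \emph{biases} $b_i=\E_{x\sim\mu}[x_i]$ and \emph{pairwise biases} $b_{ij}=\E_{x\sim\mu}[x_ix_j]$, where $\mu$ ranges over distributions on $P^{-1}(1)$. Note that $b_{ii}=1$.
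\end{definition}

For a set $I\subseteq[k]$ of odd size, let
\[
F_I(b)=\sum_{i\in I}b_i\sum_{M}\prod_{\{j,l\}\in M}b_{jl},
\]
where $M$ runs over the perfect matchings of $I\setminus\{i\}$. In particular, $F_{\{i\}}(b)=b_i$.

\begin{definition}\label{def:scheme}
A \emph{rounding scheme} is a family of functions on $\{-1,1\}^k$ of the form
\[
G_b(z)=\sum_{|I|\text{ odd}}c_{|I|}\,F_I(b)\prod_{i\in I}z_i ,
\]
where the real numbers $c_1,c_3,\ldots$ do not depend on $b$. Its \emph{payoff} at $b$ is $\langle P,G_b\rangle$.
\end{definition}

Linear combinations of rounding schemes are again rounding schemes.

\begin{lemma}\label{lem:rounding}
Let $P$ be an odd predicate and let $\gamma>0$. If some rounding scheme has payoff at least $\gamma$ at every point of the KTW polytope, then $P$ is approximable.
\end{lemma}

This is a special case of the general rounding principle of~\cite[Theorem 5.1]{Pot}, which is implicit in~\cite{KTW} and is used as a black box in~\cite{HP}. To keep the paper self-contained, we prove it in Appendix~\ref{app}.

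\section{A Rounding Scheme for Presidential Type Predicates}

From now on, $P$ is a presidential type predicate with $k\ge4$. We fix a point $b$ of its KTW polytope and a distribution $\mu$ on $P^{-1}(1)$ with these moments, and we drop the subscript $b$. The \emph{margin} of $b$ is
\[
\sigma=ab_1+\sum_{i=2}^kb_i=\E_{x\sim\mu}[ax_1+S(x)] .
\]
Every satisfying assignment has $ax_1+S(x)\ge1$, so $\sigma\ge1$.

\subsection{High Level Overview}

The linear scheme $L(z)=\sum_{i=1}^kb_iz_i$ has payoff
\begin{equation}\label{eq:linear}
\langle P,L\rangle=\hat P_1b_1+\hat P_2\sum_{i=2}^kb_i=\hat P_2\,\sigma+\kappa b_1 .
\end{equation}
The first term is positive, so we would like to remove the second. We proceed as follows.
\begin{enumerate}
\item We subtract $\kappa K$, where $K$ is a scheme with the same linear part as $L$. Against the dictator $z_1$, such a scheme has payoff exactly $b_1$. Since $P$ agrees with $z_1$ outside $\A$, it is enough to make $K$ small on $\A$.
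\item We obtain $K$ by damping $L$ with a product over a random matching. The result is $O(k^{3/4})$ everywhere, and it is negligible at every $z$ which is correlated with samples from $\mu$.
\item If the margin is large, the first of these bounds suffices. If the margin is small, then the citizens tend to vote against the president under $\mu$, just as they do on $\A$. Almost every $z\in\A$ is then correlated with samples from $\mu$, and the second bound applies.
\end{enumerate}

\subsection{Products over a Random Matching}

\begin{definition}
Let $m=\lfloor\sqrt k/2\rfloor$, and let $(i,j_1,l_1,\ldots,j_m,l_m)$ be a uniformly random tuple of distinct elements of $[k]$. Taking the expectation over this tuple, define
\[
K(z)=k\cdot\E\left[b_iz_i\prod_{r=1}^m\big(1-b_{j_rl_r}z_{j_r}z_{l_r}\big)\right].
\]
\end{definition}

\begin{prop}\label{prop:scheme}
$K$ is a rounding scheme, and $\hat K_1=b_1$.
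\end{prop}

\begin{proof}
Expand the product. Since the indices are distinct, choosing the nonconstant term from $t$ of the factors gives a multilinear monomial of degree $2t+1$. Its indices form a uniformly random tuple of $2t+1$ distinct elements. Each term of $F_I(b)$ with $|I|=2t+1$ arises from $2^tt!$ such tuples. Hence
\[
\hat K_I=(-1)^t\binom mt\frac{2^t\,t!\,(k-2t-1)!}{(k-1)!}\,F_I(b)\qquad(|I|=2t+1,\ 0\le t\le m),
\]
and all other coefficients vanish. Taking $t=0$ gives $\hat K_1=b_1$.
\end{proof}

We measure the correlation of $z$ with samples from $\mu$ by the number $\rho=\rho(z)\in[0,1]$ defined by
\[
\rho^2=\frac1{k^2}\,\E_{x\sim\mu}\big[(x\cdot z)^2\big]=\frac1{k^2}\sum_{j,l\in[k]}b_{jl}z_jz_l .
\]

\begin{lemma}\label{lem:pointwise}
For every $z\in\{-1,1\}^k$,
\[
|K(z)|\le4\big(k\rho+\sqrt k\big)e^{-m\rho^2}\le8k^{3/4}.
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $|L(z)|=|\E_{x\sim\mu}[x\cdot z]|\le k\rho$. Condition on the $m$ pairs $(j_r,l_r)$. The index $i$ is then uniform among the $k-2m\ge k/2$ unused indices, so the conditional expectation of $kb_iz_i$ has absolute value at most $2(|L(z)|+2m)\le2(k\rho+\sqrt k)$. Every factor of the product is nonnegative, so
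\[
|K(z)|\le2\big(k\rho+\sqrt k\big)\cdot\E\left[\prod_{r=1}^m\big(1-b_{j_rl_r}z_{j_r}z_{l_r}\big)\right].
\]
If these $2m$ indices were independent and uniform in $[k]$, the last expectation would be exactly $(1-\rho^2)^m$. Independent indices are all distinct with probability at least $1-\binom{2m}2/k\ge1/2$, and conditioning on this event at most doubles the expectation of a nonnegative random variable. The expectation is therefore at most $2(1-\rho^2)^m\le2e^{-m\rho^2}$, which proves the first inequality.

For the second inequality, $m\ge\sqrt k/4$ gives $\rho e^{-m\rho^2}\le(2em)^{-1/2}\le k^{-1/4}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We show that the following rounding scheme works.

\begin{theorem}\label{thm:payoff}
If $k$ is larger than an absolute constant and $\delta\ge k^{-1/9}$, then the scheme $L-\kappa K$ has payoff at least $\hat P_2/2$ at every point of the KTW polytope.
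\end{theorem}

Since $\hat P_2>0$, Theorem~\ref{thm:main} follows from this and Lemma~\ref{lem:rounding}. We first bound $K$ on $\A$ and then compute the payoff.

\subsection{Bounding the Error}

We use Hoeffding's inequality for sampling without replacement~\cite[Theorems 2 and 4]{Hoe}: if $X$ is the sum of a uniformly random subset, of fixed size at most $k$, of a list of numbers in $[-1,1]$, then $\Pr[|X-\E X|\ge t]\le2e^{-t^2/(2k)}$ for every $t>0$.

\begin{lemma}\label{lem:error}
Under the hypotheses of Theorem~\ref{thm:payoff}, $\E\big[\,|K(z)|\bigm|\A\,\big]\le\delta\sigma/2$.
\end{lemma}

\begin{proof}
We split into two cases according to the margin.
\begin{itemize}
\item $\sigma\ge a/2$. For large $k$ we have $\delta\sigma/2\ge\delta^2k/4\ge k^{7/9}/4\ge8k^{3/4}$, so the claim follows from Lemma~\ref{lem:pointwise}.

\item $\sigma<a/2$. Let $U=\sum_{i=2}^kb_{1i}$ and $Y(z)=\sum_{i=2}^kb_{1i}z_i$. Since $ax_1+S(x)>0$ on the support of $\mu$,
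\[
a+U=\E_{x\sim\mu}\big[x_1(ax_1+S(x))\big]\le\sigma ,
\]
and hence $|U|>a/2$. Also, by Cauchy--Schwarz,
\[
k\rho(z)\ge\big|\E_{x\sim\mu}[x_1(x\cdot z)]\big|=|z_1+Y(z)|\ge|Y(z)|-1 .
\]

Condition on $\A$ and on the value $s$ of $S(z)$, so that $|s|>a$. The citizens who vote $1$ now form a uniformly random set of fixed size. We have $Y=2X-U$, where $X$ is the sum of $b_{1i}$ over this set, and
\[
|\E Y|=\frac{|s|\,|U|}{k-1}\ge\frac{\delta^2k}2 .
\]
By Hoeffding's inequality with $t=\delta^2k/8$, we have $|Y|\ge\delta^2k/4$ except with probability at most $2e^{-\delta^4k/128}$. When $|Y|\ge\delta^2k/4$ and $k$ is large, $\rho\ge\delta^2/4-1/k\ge\delta^2/5$, and so $m\rho^2\ge\delta^4\sqrt k/100$.

Lemma~\ref{lem:pointwise} gives $|K|\le8ke^{-m\rho^2}$ everywhere. Averaging over $s$, we obtain
\[
\E\big[\,|K|\bigm|\A\,\big]\le8k\Big(e^{-\delta^4\sqrt k/100}+2e^{-\delta^4k/128}\Big)\le24k\,e^{-k^{1/18}/128}.
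\]
For large $k$ this is at most $k^{-1/9}/2\le\delta\sigma/2$. \qedhere
\end{itemize}
\end{proof}

\subsection{Evaluating the Payoff}

\begin{proof}[Proof of Theorem~\ref{thm:payoff}]
By Proposition~\ref{prop:scheme}, $\langle P,K\rangle=b_1+\langle P-z_1,K\rangle$. Combining this with~\eqref{eq:linear},
\[
\langle P,L-\kappa K\rangle=\hat P_2\,\sigma-\kappa\,\langle P-z_1,K\rangle .
\]
Since $|P-z_1|=2\cdot\mathbf 1_{\A}$, Lemmas~\ref{lem:fourier} and~\ref{lem:error} give
\[
\big|\kappa\,\langle P-z_1,K\rangle\big|\le2p\cdot\E\big[\,|K|\bigm|\A\,\big]\le p\delta\sigma\le\hat P_2\,\sigma/2 .
\]
The payoff is therefore at least $\hat P_2\,\sigma/2\ge\hat P_2/2$.
\end{proof}

\section{Conclusions}

We have shown that presidential type predicates of large arity and weight at least $k^{8/9}$ are approximable. The proof treats $P$ as a dictator which is occasionally overruled, and it uses a scheme which nearly vanishes where this happens. The following questions, which go back to~\cite{HP}, are not settled here.
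\begin{enumerate}
\item Is every presidential type predicate approximable? For large $k$, the remaining weights lie between roughly $k^{1/3}$ and $k^{8/9}$.
\item What happens when there are several heavy voters? Our cancellation uses the fact that the dictator $z_1$ has degree one, so it does not apply directly.
\end{enumerate}

\appendix
\section{Proof of Lemma~\ref{lem:rounding}}\label{app}

The proof combines two standard tools: truncated Gaussian rounding, as in~\cite{CW}, and polynomial interpolation. As is customary, we ignore numerical precision in solving the SDP and in sampling Gaussians.

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
Let $c_1,c_3,\ldots$ be the coefficients of the scheme, and let $V(b)=\sum_{|I|\text{ odd}}\hat P_Ic_{|I|}F_I(b)$ be its payoff. Constants below depend only on $P$, $\gamma$ and these coefficients.

Consider an instance on $n$ variables in which a $1-\epsilon$ fraction of the constraints can be satisfied, and let $\E_C$ denote the average over its constraints. For $y\in\R^n$, let $y^C\in\R^k$ list the coordinates of $y$ that appear in $C$, with their signs. Extend $P$ multilinearly and put $\Psi(y)=\E_C[P(y^C)]$. If $y\in[-1,1]^n$, then assigning the variables independently with means $y_i$ satisfies a $(1+\Psi(y))/2$ fraction of the constraints in expectation. Since $\Psi(-y)=-\Psi(y)$, it suffices to find a random $y\in[-1,1]^n$ for which $\E|\Psi(y)|$ is at least a positive constant.

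\medskip\noindent\emph{Step 1: the SDP.}
The variables of the SDP are a vector $v\in[-1,1]^n$, a positive semidefinite $n\times n$ matrix $B$ with unit diagonal, and a distribution $\mu_C$ on $\{-1,1\}^k$ for each constraint $C$. We require the first and second moments of $\mu_C$ to equal the corresponding entries of $v$ and $B$, with the signs given by $C$. Write $b^C$ for this moment vector. The SDP minimizes $\E_C[\epsilon_C]$, where $\epsilon_C=\mu_C(P^{-1}(-1))$. Every assignment gives a feasible solution, so we can find one with $\E_C[\epsilon_C]\le2\epsilon$.

Moving the mass $\epsilon_C$ onto a satisfying assignment changes each coordinate of $b^C$ by at most $2\epsilon_C$ and produces a point of the KTW polytope. As $V$ is a fixed polynomial, $V(b^C)\ge\gamma-O(\epsilon_C)$. Hence $\E_C[V(b^C)]\ge\gamma/2$ if $\epsilon$ is a small enough constant.

\medskip\noindent\emph{Step 2: Gaussians.}
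For $h\in\R^n$, define
\[
W(h)=\E_C\left[\sum_{|I|\text{ odd}}\hat P_I\,c_{|I|}\sum_{i\in I}v^C_i\prod_{j\in I\setminus\{i\}}h^C_j\right].
\]
Sample a centered Gaussian vector $g$ with covariance $B$. Wick's formula~\cite{Iss} states that $\E\prod_{j\in J}g_j=\sum_M\prod_{\{j,l\}\in M}B_{jl}$, where $M$ runs over the perfect matchings of $J$. Thus $\E[W(g)]=\E_C[V(b^C)]\ge\gamma/2$.

Let $\tilde g_j=g_j$ if $|g_j|\le T$, and let $\tilde g_j=0$ otherwise. By Cauchy--Schwarz and H\"older's inequality, replacing $g$ by $\tilde g$ changes the expectation of a product of at most $k$ coordinates by at most $\big(\E[g_1^{2k}]\cdot k\Pr[|g_1|>T]\big)^{1/2}$. This tends to $0$ as $T\to\infty$, independently of the instance. The absolute values of the coefficients of $W$ sum to at most a constant, so we can fix a constant $T$ for which $\E[W(\tilde g)]\ge\gamma/4$.

\medskip\noindent\emph{Step 3: interpolation.}
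The polynomial $\psi(s,t)=\Psi(sv+t\tilde g)$ has degree at most $k$, and $W(\tilde g)$ is the sum over odd $d$ of $c_d$ times the coefficient of $st^{d-1}$ in $\psi$. Let $\eta=1/(k(1+T))$ and $\Gamma=\{0,\eta,\ldots,k\eta\}^2$. Each coefficient of $\psi$ is a fixed linear combination of its values on the grid $\Gamma$, so there is a constant $\Lambda>0$ such that
\[
|W(\tilde g)|\le\Lambda\max_{(s,t)\in\Gamma}|\Psi(sv+t\tilde g)| .
\]
All of the points $sv+t\tilde g$ with $(s,t)\in\Gamma$ lie in $[-1,1]^n$. The algorithm evaluates $\Psi$ at these points and their negations, and it rounds the best one. In expectation it satisfies at least a $1/2+\gamma/(8\Lambda)$ fraction of the constraints. Since $\Lambda$ does not depend on $\epsilon$, we may also take $\epsilon\le\gamma/(8\Lambda)$, and the lemma follows.
\end{proof}

\end{document}
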